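\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Overlapping unfoldings and radially monotone cuts of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unfolding obtained by cutting a convex polyhedron along a random spanning tree of its edges. For every convex polyhedron with $n$ vertices and with bounded vertex degrees and face sizes, we prove that the probability of avoiding overlap is exponentially small in $n$. Nothing is assumed about angles or edge lengths. We obtain the same conclusion for the convex hull of $n$ random points on a sphere, which confirms a 1987 conjecture of Schevon and O'Rourke.

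We also show that, outside an event of exponentially small probability, this convex hull has no radially monotone cut tree. This disproves O'Rourke's conjecture that every polyhedron inscribed in a sphere has such a tree.
\end{abstract}

\section{Introduction}

Let $P$ be a convex polyhedron in $\mathbb{R}^3$, and let $T$ be a spanning tree of its graph of vertices and edges. If we cut the surface of $P$ along $T$, then the faces remain hinged together along the uncut edges, and they can be laid out in the plane. The result is the \textit{unfolding} of $P$ along $T$. Two faces \textit{overlap} if the interiors of their images meet, and an unfolding without overlapping faces is a \textit{net}. We call $P$ \textit{spherical} if all its vertices lie on one sphere.

The question of whether every convex polyhedron has a net is known as D\"urer's problem. It was formulated by Shephard \cite{Sh} in 1975, and was recently answered in the negative by Barish \cite{Ba} with a computer-assisted example. See \cite{DO} for background. Our concern is with what happens for typical trees and typical polyhedra.

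Sections \ref{sec-intrandom} and \ref{sec-intrm} describe two conjectures, the earlier work on each, and our results. Section \ref{sec-not} collects definitions. In Section \ref{sec-face} we show how to force an overlap next to any face of small curvature, and in Section \ref{sec-tame} we deduce that a random tree produces many overlaps. Section \ref{sec-sphere} treats random spherical polyhedra.

\subsection{Random unfoldings}
\label{sec-intrandom}

In 1987, Schevon and O'Rourke \cite{SO} conjectured that a random unfolding of a random convex polyhedron with $n$ vertices overlaps with probability tending to 1. The evidence came from simulations of random spherical polyhedra (see \cite[Figure 22.10]{DO}). The closest earlier theorem is due to Benton and O'Rourke \cite{BO}, who constructed one particular sequence of convex polyhedra for which the proportion of nets tends to 0.

We prove the conjecture for the convex hull of $n$ independent points on the sphere, and also for the polyhedron bounded by the tangent planes at these points. In both cases the probability of a net decays exponentially (Theorem \ref{thm.random}).

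In fact the randomness of the polyhedron plays only a small part. We prove (see Corollary \ref{cor.bounded}) that for \textit{every} convex polyhedron with $n$ vertices whose vertex degrees and face sizes are at most $D$,
\[
 \frac{\text{number of spanning trees that give a net}}{\text{number of spanning trees}}\;\leq\; e^{-cn}
 \qquad\text{if } n\geq n_0,
\]
where $c>0$ and $n_0$ depend only on $D$. More generally, it is enough that these bounds hold near a positive fraction of the faces (Theorem \ref{thm.tame}). Some such hypothesis is needed, because all unfoldings of a tall regular pyramid are nets (Example \ref{ex.pyramid}).

Our hypothesis involves only the combinatorial type of the polyhedron. Ghomi \cite{Gh} proved that every type has a realization with a net, and O'Rourke \cite{OR2} proved that every type has a realization with an overlapping unfolding. For large types with bounded degrees and face sizes, we find that nearly all unfoldings overlap in all realizations.

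\subsection{Radially monotone cut trees}
\label{sec-intrm}

Since random trees fail, a search for nets must look among special trees. O'Rourke \cite{OR1} proposed \textit{radially monotone} trees, in which each path towards the root moves steadily away from all its earlier vertices. His algorithm found such trees for most of the spherical polyhedra that he tested, and he conjectured that spherical polyhedra always have a radially monotone cut tree and unfold without overlap. He also gave a planar triangulation with no radially monotone spanning forest. The planar analogues of spherical polyhedra are Delaunay triangulations, and Alamdari, Chan, Grant, Lubiw and Pathak \cite{ACGLP} showed, in different terminology, that these need not contain a radially monotone path between two prescribed vertices.

We show that almost all spherical polyhedra are counterexamples to O'Rourke's conjecture. With probability exponentially close to 1, every radially monotone spanning forest of a random spherical polyhedron with $n$ vertices has at least $cn$ components (Theorem \ref{thm.rm}).

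\subsection{Notation and terminology}
\label{sec-not}

Faces, edges and vertices of $P$ are understood in the usual sense of convex geometry. In particular, all face angles are less than $\pi$, and two faces that meet have exactly one vertex or one edge in common. The \textit{curvature} $\kappa(v)$ of a vertex $v$ is $2\pi$ minus the sum of the face angles at $v$. The curvatures are positive, and their sum is $4\pi$. For a face $F$, let $K(F)$ be the sum of the curvatures of its vertices.

A face $F$ is \textit{$D$-tame} if each of its vertices has degree at most $D$, and each face meeting $F$ (including $F$ itself) has at most $D$ sides.

A path $\gamma=(v_1,\ldots,v_{j+1})$ with distinct vertices is a \textit{twig} of a spanning tree $T$ if the edges of $T$ that meet $\{v_1,\ldots,v_j\}$ are precisely the edges of $\gamma$.

By a \textit{random spanning tree} we mean either a uniformly chosen spanning tree, or the minimum spanning tree for independent uniform edge weights. Our results hold for both.

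A planar path $(z_0,\ldots,z_l)$ is \textit{radially monotone} if
\begin{equation}
\label{eq.rm}
 \langle z_s-z_r,\; z_{s+1}-z_s\rangle\;\geq\;0 \qquad\text{whenever } 0\leq r<s<l .
\end{equation}
Now consider a directed simple path of edges on $P$. At each of its interior vertices $v$, let $\lambda(v)$ be the total face angle to its left. A \textit{development} of the path is a planar path with the same edge lengths whose left angle at each such $v$ lies in $[\lambda(v),\lambda(v)+\kappa(v)]$. This covers the two sides of the cut and every path intermediate between them. We call the path on $P$ radially monotone if at least one of its developments is. (A stricter convention would only weaken Theorem \ref{thm.rm}.) A rooted tree or forest is radially monotone if the path from each vertex to its root is.

We shall use Chernoff's bound for a binomial random variable in the form
\begin{equation}
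\label{eq.chernoff}
 \bP\bigl(\Bin(M,p)\leq Mp/2\bigr)\;\leq\; e^{-Mp/8}.
\end{equation}

\section{Results and proofs}

We begin with the geometry of one face, and then turn to counting.

\subsection{Overlaps around a single face}
\label{sec-face}

\begin{theorem}
\label{thm.face}
Let $F$ be a face of a convex polyhedron. Assume that $F$ has $k$ sides and that $K(F)\leq 10^{-7}k^{-6}$. Then the boundary of $F$ contains a path $\gamma$ with the following property: in the unfolding along any spanning tree that has $\gamma$ as a twig, $F$ overlaps a face with which it shares an edge.
\end{theorem}

The proof has three cases. The first is a local overlap of the kind studied by Lucier \cite{Lu}. The second uses the idea of Tarasov's criterion, as developed by Barvinok and Ghomi \cite{BG}: to first order in the curvatures, a cut opens by a rotation about a weighted centroid of the vertices behind it. That approximation does not suffice for a face whose width is small compared with the opening. The third case deals with such faces, and so makes the threshold independent of the shape of $F$.

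We first describe how a twig opens. Write $K=K(F)$. Let $\gamma=(v_1,\ldots,v_{j+1})$ be a twig lying in the boundary of $F$, and let $e_r=[v_r,v_{r+1}]$. Put $\kappa_r=\kappa(v_r)$ and $\theta_r=\kappa_1+\cdots+\kappa_r$, with $\theta_0=0$. Place the unfolding in $\mathbb{C}$, reflecting it if necessary so that $\gamma$ runs counterclockwise around $F$, and identify $F$ with its image. Each $z\in e_r$ has a second image $\Phi(z)$, which belongs to the face $F_r$ on the other side of $e_r$.

\begin{lemma}
\label{lem.open}
The map $\Phi$ is continuous on $\gamma$, fixes $v_1$, and rotates the direction of $e_r$ clockwise by $\theta_r$. For $z\in e_r$, let $S(z)=\sum_{s\leq r}\kappa_s|z-v_s|$. Then
\begin{equation}
\label{eq.size}
 |\Phi(z)-z|\;\leq\; S(z)
\end{equation}
and
\begin{equation}
\label{eq.vertical}
 \Bigl|\,\im\bigl(\Phi(z)-z\bigr)-\sum_{s\leq r}\kappa_s\re(v_s-z)\Bigr|\;\leq\; K\,S(z).
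\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.open}]
The only cut at $v_1$ is $e_1$. Hence the faces at $v_1$ unfold to a fan of angle $2\pi-\kappa_1$ leading from $F$ to $F_1$, and $\Phi(e_1)$ is $e_1$ rotated clockwise about $v_1$ by $\kappa_1$. For $2\leq r\leq j$, the only cuts at $v_r$ are $e_{r-1}$ and $e_r$. The faces at $v_r$ other than $F$ therefore form a fan from $F_{r-1}$ to $F_r$. Its angle is $2\pi-\kappa_r$ minus the angle of $F$, so the left turn of $\Phi(\gamma)$ at this vertex is smaller than that of $\gamma$ by $\kappa_r$. This proves the first assertion, which is equivalent to
\[
 \Phi(z)-z\;=\;\sum_{s=1}^{r}\bigl(e^{-i\theta_s}-e^{-i\theta_{s-1}}\bigr)(z-v_s)\qquad (z\in e_r).
\]
The coefficient of $z-v_s$ equals $-i\int_{\theta_{s-1}}^{\theta_s}e^{-it}\,dt$. It has modulus at most $\kappa_s$, and it differs from $-i\kappa_s$ by at most $K\kappa_s$. Equations (\ref{eq.size}) and (\ref{eq.vertical}) follow.
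\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.face}]
It is enough to find $\gamma$ and $z\in\gamma$ such that $\Phi(z)$ is interior to $F$, since $\Phi(z)$ lies in the image of some $F_r$. We are free to rescale the plane.

\medskip\noindent
\textit{(a) The case in which $F$ has an angle $\alpha\leq\pi/3$:}
Let $v_2$ be the vertex of this angle. Name its neighbours on $F$ as $v_1$ and $v_3$ so that $e_1$ is no longer than $e_2$, and take $\gamma=(v_1,v_2,v_3)$. We may assume that $v_1=0$ and $v_2=1$, with $F$ in the upper half-plane. Put $\phi=\alpha+\kappa_1+\kappa_2$, so that $\kappa_1<\phi<\pi/2$. The segment $\Phi(e_2)$ starts at $e^{-i\kappa_1}$, has direction $e^{i(\pi-\phi)}$, and has length at least 1. After a distance $\sin\kappa_1/\sin\phi<1$, it crosses the real axis upwards at the point
\[
 \frac{\sin(\phi-\kappa_1)}{\sin\phi}\;\in\;(0,1).
\]
It therefore enters the interior of $F$.

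\medskip
From now on, all angles of $F$ exceed $\pi/3$. Let $v$ be a vertex of $F$ of largest curvature, so that $\kappa(v)\geq K/k$. Let $w$ be a vertex of $F$ farthest from $v$, and rescale so that $|v-w|=1$. Then $F$ has diameter at most 2, and $S(z)\leq 2K$ for every choice of $\gamma$ and $z$. Let $h$ be the greatest distance from a point of $F$ to the line $vw$, and put $\delta=1/(120k^2)$.

\medskip\noindent
\textit{(b) The case $h>\delta$:}
The area of $F$ exceeds $\delta/2$, so its width in every direction exceeds $\delta/4$. The $k-2$ edges that avoid $v$ form a path through all the other vertices. This path starts on the line of an edge at $v$, and reaches a distance greater than $\delta/4$ from that line. Hence one of its edges, say $e$, has length $\ell\geq\delta/(4k)$.

Place $e$ on $[0,\ell]$ with $F$ in the upper half-plane. There are two ways to do this, and they are exchanged by the reflection $x\mapsto\ell-x$. The vertices of $F$ off $e$ have total curvature at least $K/k$. Therefore, for at least one of the two placements,
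\[
 \sum_{u\text{ a vertex of }F,\ u\notin e}\kappa(u)\re u\;\geq\;\frac{K\ell}{2k}.
\]
Use this placement, and let $\gamma$ be the counterclockwise path through all vertices of $F$ whose last edge is $e$. For $z=\ell/(4k)$, Equation (\ref{eq.vertical}) gives
\[
 \im\Phi(z)\;\geq\;\frac{K\ell}{2k}-\frac{K\ell}{4k}-2K^2\;>\;0 .
\]
The face $F$ contains a triangle with base $e$, height greater than $\delta/4$, and sides of length at most 2. The sines of its base angles exceed $\delta/8$. Thus the distance from $z$ to the lines of its other two sides is greater than
\[
 \frac{\ell}{4k}\cdot\frac{\delta}{8}\;\geq\;\frac{\delta^2}{128k^2}\;>\;2K\;\geq\;|\Phi(z)-z|.
\]
So $\Phi(z)$ is interior to this triangle.

\medskip\noindent
\textit{(c) The case $h\leq\delta$:}
Take $v=0$ and $w=1$. The segment $[0,1]$ divides the angle of $F$ at $v$ into two parts, one of which may be zero. Reflect so that the upper part is at least as large as the lower part. Then the upper part exceeds $\pi/6$ and the lower part is less than $\pi/2$. Let $\gamma=(v_1,\ldots,v_k)$ start at $v$ and run counterclockwise through all vertices of $F$. We shall follow $\Phi$ as $\gamma$ returns along the top of $F$.

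For $0\leq x\leq1$, write the vertical section of $F$ at $x$ as $[f_-(x),f_+(x)]$, and put $H=f_+-f_-$. The function $f_-$ is convex, $f_+$ is concave, and
\[
 -h\leq f_-\leq0\leq f_+\leq h,\qquad f_-(1)=f_+(1)=0,\qquad f_+>0\text{ on }(0,1).
\]
Let $\xi_0$ be the largest $x$ such that $H(x)\geq x/2$. Since $\tan(\pi/6)>1/2$, we have
\[
 0<\xi_0\leq4h,\qquad H(\xi_0)=\xi_0/2,\qquad \re v_k\leq \xi_0 .
\]
Concavity gives $H(x)\leq 2H(\xi_0)=\xi_0$ for $0\leq x\leq\xi_0$. Consequently
\begin{equation}
\label{eq.cone}
 |\im u|\;\leq\;\max(\re u,\xi_0)\qquad\text{for all }u\in F\text{ with }\re u\geq0 .
\end{equation}

Put $\xi_1=1-1/(4k)$. For $\xi_0\leq x\leq\xi_1$, the point $z_x=x+if_+(x)$ lies on $\gamma$, and every vertex that precedes it has nonnegative real part. Write $\Phi(z_x)=U(x)+iV(x)$. As $\kappa_1\geq K/k$, Equation (\ref{eq.vertical}) gives
\begin{equation}
\label{eq.drop}
 V(\xi_1)-f_+(\xi_1)\;\leq\;-\frac{K}{k}\,\xi_1+\frac{K}{4k}+2K^2\;\leq\;-\frac{K}{2k}.
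\end{equation}
Let $\xi_2$ be the least number in $[\xi_0,\xi_1]$ such that $V\leq f_+$ throughout $[\xi_2,\xi_1]$.

Fix $x\in[\xi_2,\xi_1]$, and let $s$ range over the indices in the sum defining $S(z_x)$. By Equation (\ref{eq.cone}), $|z_x-v_s|\leq3(x+\re v_s)$. By Equation (\ref{eq.vertical}) and the inequality $V(x)\leq f_+(x)$, we have $\sum_s\kappa_s\re v_s\leq Kx+KS(z_x)$. Hence $S(z_x)\leq6Kx+3KS(z_x)$, and so
\begin{equation}
\label{eq.small}
 |\Phi(z_x)-z_x|\;\leq\;7Kx\qquad(\xi_2\leq x\leq\xi_1).
\end{equation}
In particular $0<U(x)\leq1-1/(8k)$. Thus
\[
 \rho(x)\;:=\;\frac{V(x)-f_-(U(x))}{H(U(x))}
\]
is continuous on $[\xi_2,\xi_1]$, and $\Phi(z_x)$ is interior to $F$ whenever $0<\rho(x)<1$. It remains only to show that $\rho(\xi_1)<1$ and $\rho(\xi_2)>0$.

On $[1/2,\,1-1/(8k)]$, the concave function $f_+$ has Lipschitz constant at most $8kh$. Equations (\ref{eq.small}) and (\ref{eq.drop}) therefore give
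\[
 f_+(U(\xi_1))\;\geq\; f_+(\xi_1)-56khK\;>\;f_+(\xi_1)-\frac{K}{2k}\;\geq\;V(\xi_1),
\]
which says that $\rho(\xi_1)<1$.

If $\xi_2>\xi_0$, then $V(\xi_2)=f_+(\xi_2)>0$, and hence $\rho(\xi_2)>0$. If $\xi_2=\xi_0$, then $U(\xi_0)\in[\xi_0/2,3\xi_0/2]$ by Equation (\ref{eq.small}). Since $f_-$ is convex and nonpositive on $[0,1]$, it follows that $f_-(U(\xi_0))\leq f_-(\xi_0)/2$. Then
\[
 V(\xi_0)-f_-(U(\xi_0))\;\geq\;\frac{H(\xi_0)}{2}-7K\xi_0\;=\;\Bigl(\frac14-7K\Bigr)\xi_0\;>\;0 .
\]
So $\rho(\xi_2)>0$ here as well.
\end{proof}

\subsection{Polyhedra with many tame faces}
\label{sec-tame}

\begin{theorem}
\label{thm.tame}
For each $D\geq3$, there are constants $c>0$ and $m_0$ with the following property. Let $P$ be a convex polyhedron with $m\geq m_0$ faces that are $D$-tame, and let $T$ be a random spanning tree of $P$. Then, with probability at least $1-e^{-cm}$, the unfolding along $T$ contains at least $cm$ disjoint pairs of overlapping faces.
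\end{theorem}

A polyhedron with $n$ vertices has more than $n/2$ faces, so we obtain the following.

\begin{corollary}
\label{cor.bounded}
For each $D\geq 3$, there are constants $c>0$ and $n_0$ such that, for every convex polyhedron with $n\geq n_0$ vertices and with all vertex degrees and face sizes at most $D$, the proportion of spanning trees that give a net is at most $e^{-cn}$.
\end{corollary}

Theorem \ref{thm.tame} is a pattern theorem in the sense of Kesten \cite{Ke}: a configuration that can be inserted at bounded cost in many separate places is exponentially unlikely to be missing. The next lemma lets us insert a twig without changing the tree far away.

For a face $F$, let $N(F)$ be the set of all edges of all faces that meet $F$. For a path $\gamma=(v_1,\ldots,v_{j+1})$ in the boundary of $F$, let $B(\gamma)\subset N(F)$ be the set of edges that meet $\{v_1,\ldots,v_j\}$ but do not belong to $\gamma$.

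\begin{lemma}
\label{lem.detour}
(a) A spanning tree that avoids $B(\gamma)$ has $\gamma$ as a twig.\\
(b) The two ends of any edge of $B(\gamma)$ are joined by a path in $N(F)\setminus B(\gamma)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.detour}]
\textit{(a)} For $r\leq j$, the only edge outside $B(\gamma)$ that leaves $\{v_1,\ldots,v_r\}$ is $v_rv_{r+1}$. The tree must therefore contain it.

\medskip\noindent
\textit{(b)} Call an edge a \textit{spoke} if it meets $F$ but is not an edge of $F$. Each spoke has exactly one end off $F$, its outer end. Two spokes that are consecutive in the cyclic order around $F$ lie on a common face. That face meets $F$ in one vertex or one edge, so part of its boundary joins their outer ends without touching $F$. Hence all outer ends lie in one component of $N(F)\setminus B(\gamma)$.

Every vertex of $F$ other than $v_1,\ldots,v_j$ is joined to this component by a spoke, and $v_1,\ldots,v_j$ are joined to $v_{j+1}$ by $\gamma$. The component thus contains both ends of every edge of $B(\gamma)$.
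\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tame}]
Each vertex lies on at most $D$ tame faces, so the sum of $K(F)$ over the tame faces is at most $4\pi D$. Take $m_0=8\pi\cdot10^7D^7$. Then at least $m/2$ tame faces satisfy $K(F)\leq10^{-7}D^{-6}$, and Theorem \ref{thm.face} applies to each of them.

If $F$ is tame, then $|N(F)|\leq D^3$. Also, a given edge belongs to $N(F)$ for at most $2D^2$ tame faces $F$. Indeed, $F$ is found by choosing one of the two faces on that edge, then one of its at most $D$ vertices, and then one of the at most $D$ faces at that vertex. A greedy choice now gives $M\geq m/(4D^5)$ faces to which Theorem \ref{thm.face} applies and whose sets $N_1,\ldots,N_M$ are pairwise disjoint.

Let $\gamma_1,\ldots,\gamma_M$ be the paths supplied by that theorem, and put $B_t=B(\gamma_t)$. Let $A_t$ be the event that $T\cap B_t=\emptyset$. By Lemma \ref{lem.detour}(a), each $A_t$ that occurs yields a pair of overlapping faces, all of whose edges lie in $N_t$. These pairs are disjoint. Put $p=2^{-D^3}$. By Equation (\ref{eq.chernoff}), it suffices to prove that the number of events $A_t$ that occur stochastically dominates $\Bin(M,p)$.

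Suppose that $T$ is uniform, and condition on the forest $T\setminus N_t$. Then $T$ is uniform among at most $2^{|N_t|}$ completions. By Lemma \ref{lem.detour}(b), the edge set $(T\setminus N_t)\cup(N_t\setminus B_t)$ connects all vertices of $P$. So at least one completion avoids $B_t$, and
\[
 \bP(A_t\mid T\setminus N_t)\;\geq\;p .
\]
Since $T\setminus N_t$ determines $A_1,\ldots,A_{t-1}$, the domination follows.

Suppose instead that $T$ is the minimum spanning tree. Let $A_t'$ be the event that every edge of $B_t$ is heavier than every edge of $N_t\setminus B_t$. These events are independent, and $\bP(A_t')=1/\binom{|N_t|}{|B_t|}\geq p$. On $A_t'$, Lemma \ref{lem.detour}(b) shows that each edge of $B_t$ is the heaviest edge of a cycle, and hence is not in $T$. Thus $A_t'\subset A_t$, and the domination follows again.
\end{proof}

\begin{remark}
A polyhedron with $n$ vertices has fewer than $8^n$ spanning trees. So the exponential order in Corollary \ref{cor.bounded} is the correct one for every polyhedron that has a net.
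\end{remark}

\begin{example}
\label{ex.pyramid}
Consider a pyramid over a regular $n$-gon, with its apex above the centre and so high that the face angles at the apex sum to at most $\pi$. We claim that all its unfoldings are nets. Centre the base at 0, give it inradius 1, and put $\beta=\pi/n$. Any unfolding consists of the base and some fans of consecutive triangles, each fan being attached to the base along one edge.

Take a fan attached along the line $x=1$. Its apex lies on the positive $x$-axis, and the whole fan lies in the half-plane $x\geq1$. Let $2\alpha$ be the apex angle of a triangle. The base vertex with polar angle $\pm q\beta$ (with $q$ odd, and counted along the fan) has its copy in the fan at height $\pm\tan\beta\,\sin(q\alpha)/\sin\alpha$. Since $0<\sin q\alpha\leq q\sin\alpha$ and $\arctan(q\tan\beta)\leq q\beta$, the polar angle of the copy lies between 0 and $\pm q\beta$. Each fan therefore stays in the sector spanned by its own base edges, and nothing overlaps.
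\end{example}

\subsection{Random spherical polyhedra}
\label{sec-sphere}

Fix a probability density $f$ on the unit sphere that is bounded above and below by positive constants, such as the uniform density. Let $X_1,\ldots,X_n$ be independent points with density $f$, and define
\[
 P_n=\operatorname{conv}\{X_1,\ldots,X_n\},\qquad
 Q_n=\{z\in\mathbb{R}^3:\langle z,X_t\rangle\leq1\text{ for }1\leq t\leq n\}.
\]
Almost surely, $P_n$ has $n$ vertices and all its faces are triangles.

\begin{theorem}
\label{thm.random}
There is a constant $c>0$ such that the following holds for all large $n$. With probability at least $1-e^{-cn}$, the unfolding of $P_n$ along a random spanning tree contains at least $cn$ disjoint pairs of overlapping faces. With probability at least $1-e^{-cn}$, the set $Q_n$ is bounded and satisfies the same conclusion.
\end{theorem}

\begin{theorem}
\label{thm.rm}
There is a constant $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, every radially monotone spanning forest of $P_n$ has at least $cn$ components. In particular, $P_n$ then has no radially monotone spanning tree.
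\end{theorem}

Both theorems follow from the frequent appearance of one planar configuration. We start with six points whose Delaunay triangulation has no radially monotone path from the first to the last, as in \cite{ACGLP}. We then arrange thirty small copies of them in a ring, so that a path from the centre must cross one of the copies in order to escape.

Identify $\mathbb{R}^2$ with $\mathbb{C}$, and let
\begin{align*}
 g_1&=(-20,0), & g_2&=(-10,18), & g_3&=(4,-8),\\
 g_4&=(10,6), & g_5&=(19,-7), & g_6&=(20,0).
\end{align*}
For $\epsilon>0$, let $Y$ consist of 0 and the 180 points
\[
 y_{j,s}\;=\;e^{2\pi ij/30}\,(1+\epsilon g_s)\qquad(j\in\mathbb{Z}/30\mathbb{Z},\ 1\leq s\leq6).
\]
The six points with a given $j$ form a \textit{cluster}. All points of $Y$ other than the $y_{j,6}$ are called \textit{inner}. The following pairs are called \textit{forbidden}:
\[
 \{y_{j,1},y_{j,6}\},\qquad\{y_{j,3},y_{j,6}\},\qquad\{y_{j,1},y_{j,4}\},\qquad\{0,y_{j,s}\}\ \text{ for }s\neq1 .
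\]

\begin{lemma}
\label{lem.plane}
The following statements hold if $\epsilon$ is small enough.
\begin{itemize}
\item[(a)] Every inner point is interior to the convex hull of $Y$.
\item[(b)] Every open disc with a forbidden pair on its boundary contains a point of $Y$.
\item[(c)] Let $(z_0,\ldots,z_l)$ be a radially monotone path of distinct points of $Y$, with $z_0=0$, in which no consecutive pair is forbidden. Then $l\leq5$ and all its points are inner.
\end{itemize}
Moreover, (a) and (b) remain true when the points of $Y$ are perturbed sufficiently little.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.plane}]
\textit{(a)} The points $y_{j,6}$ form a regular 30-gon about 0. Its edges leave $y_{0,6}$ in the directions $\pm96^\circ$, whereas $|\arg(g_s-g_6)|>98^\circ$ for $s\leq5$. So the inner points are interior to this polygon when $\epsilon$ is small.

\medskip\noindent
\textit{(b)} Suppose that $z$ and $w$ lie on opposite sides of the line $xy$, and that $\angle xzy+\angle xwy>\pi$. Then every open disc with $x$ and $y$ on its boundary contains $z$ or $w$. The condition on the angles says that their cotangents have a negative sum. The pairs within a cluster are handled by the following table.
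\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$x,\,y$ & $z,\,w$ & $\cot\angle xzy$ & $\cot\angle xwy$\\
\hline
$g_1,\,g_6$ & $g_3,\,g_4$ & $-1$ & $-11/10$\\
$g_3,\,g_6$ & $g_4,\,g_5$ & $3/22$ & $-11/52$\\
$g_1,\,g_4$ & $g_2,\,g_3$ & $1/30$ & $-1/12$\\
\hline
\end{tabular}
\end{center}
Now take $x=0$ and $y=y_{0,s}$ with $s\neq1$. Since $|\arg(g_s-g_1)|<62^\circ$, the segment $xy$ subtends an angle greater than $118^\circ$ at $z=y_{0,1}$. If $z$ lies on the segment, there is nothing to prove. Otherwise, let $w$ be whichever of $y_{1,1}$ and $y_{-1,1}$ lies on the other side of the line. The angle at $w$ tends to $84^\circ$ as $\epsilon\to0$, so the sum of the two angles exceeds $\pi$.

The inequalities used in (a) and (b) are strict, so the same arguments apply after a small perturbation.

\medskip\noindent
\textit{(c)} By symmetry we may assume that $z_1=y_{0,1}$. If $z$ is in cluster 0 and $z'$ is in cluster $j\neq0$, then
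\[
 \langle z-z_0,\,z'-z\rangle\;\longrightarrow\;\cos(2\pi j/30)-1\;<\;0\qquad\text{as }\epsilon\to0 .
\]
By Equation (\ref{eq.rm}), the path therefore stays in cluster 0. It remains to show that it cannot reach $y_{0,6}$. We refer to the points of the cluster by their second index, and write $[r,s,t]=\langle g_s-g_r,\,g_t-g_s\rangle$. Then
\begin{gather*}
 [1,2,6]=-24,\qquad[1,5,6]=-10,\\
 [1,2,4]=-16,\qquad[1,5,4]=-442,\qquad[3,4,6]=-24 .
\end{gather*}
The forbidden pairs and the first two values show that the only possible predecessor of 6 is 4. The forbidden pairs and the next two values show that the only possible predecessor of 4 is then 3. The last value rules out the sequence $3,4,6$.
\end{proof}

Fix such an $\epsilon$. We now transfer $Y$ to the sphere. The \textit{chart} at a point $x$ of the sphere is stereographic projection from $-x$ onto the tangent plane at $x$, followed by an isometric identification of that plane with $\mathbb{C}$ taking $x$ to 0, and then by multiplication by $\sqrt n$. Given a large constant $R$ and a small constant $\eta>0$, the \textit{cell} at $x$ is the preimage of the disc $\{|z|<R\}$. A cell is a \textit{trap} if, in the chart, it contains exactly one sample point within distance $\eta$ of each point of $Y$, and no other sample points. We label the vertices in a trap by the corresponding points of $Y$, and call the vertex labelled 0 its \textit{centre}.

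\begin{lemma}
\label{lem.trap}
We can choose $R$, $\eta$ and $c>0$ so that the following hold for all large $n$.
\begin{itemize}
\item[(a)] Every inner vertex of a trap has degree at most 180 in $P_n$, and every neighbour of the centre is inner.
\item[(b)] Every radially monotone path on $P_n$ that starts at the centre of a trap stays in that trap.
\item[(c)] With probability at least $1-e^{-cn}$, there are at least $cn$ disjoint traps.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.trap}]
\textit{(a)} Let $u$ be an inner vertex of a trap. The plane of a face at $u$ cuts off an open spherical cap that contains no sample point. In the chart, this cap becomes a disc, a half-plane or the exterior of a circle, with $u$ on its boundary. For all small $\eta$, Lemma \ref{lem.plane}(a) shows that the convex hull of the perturbed copy of $Y$ contains a disc of fixed radius about $u$. The image of the cap must therefore be a disc, and its radius is bounded in terms of $Y$ alone. Choose $R$ so large that the closures of all such discs lie in $\{|z|<R\}$.

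It follows that all neighbours of $u$ lie in the trap, so $u$ has degree at most 180. By Lemma \ref{lem.plane}(b), no edge at $u$ joins a forbidden pair. This proves (a).

\medskip\noindent
\textit{(b)} The outer unit normal of a face is the centre of its cap. So each face at an inner vertex makes an angle $O(n^{-1/2})$ with the tangent plane at $x$. Orthogonal projection onto that plane is thus one-to-one on the union of the faces at an inner vertex. It changes their angles by $o(1)$ and their edge lengths by factors $1+o(1)$, and in particular the inner vertices have curvature $o(1)$. After multiplication by $\sqrt n$, this projection differs from the chart by $o(1)$ on the cell. These estimates are uniform over all traps.

Consider a path of at most six edges in a trap, all of whose vertices except possibly the last are inner. By the preceding paragraph, any development of it, multiplied by $\sqrt n$ and moved rigidly, has its vertices within $\eta+o(1)$ of their labels in $Y$. There are only finitely many sequences of labels, and a violation of Equation (\ref{eq.rm}) is a strict inequality. We can therefore fix $\eta$ so that, for large $n$, such a path is radially monotone only if its sequence of labels is.

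Now let $(u_0,\ldots,u_L)$ be a radially monotone path from the centre. Let $l$ be the first index such that $l=L$, or $l=6$, or $u_l$ is not an inner vertex of the trap. The proof of (a) shows that $u_0,\ldots,u_l$ lie in the trap and that no consecutive pair is forbidden. Their labels form a radially monotone path. By Lemma \ref{lem.plane}(c), $l\leq5$ and $u_l$ is inner. Hence $l=L$.

\medskip\noindent
\textit{(c)} A cell has angular radius at most $R/\sqrt n$, so we can fix $M\geq c_1n$ disjoint cells, where $c_1>0$. First replace the sample by a Poisson process of intensity $nf$. The expected number of points in a cell is bounded above, and the expected number in each of its 181 small discs is bounded away from 0, uniformly in $n$. Each cell is therefore a trap with probability at least some $p>0$, independently of the others. By Equation (\ref{eq.chernoff}), the probability of fewer than $Mp/2$ traps is at most $e^{-Mp/8}$.

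The Poisson process has exactly $n$ points with probability at least $1/(e\sqrt n)$, and conditioning on this event gives the original sample. For that sample, the probability of fewer than $Mp/2$ traps is thus at most $e\sqrt n\,e^{-Mp/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.random}]
By Lemma \ref{lem.trap}(a), each face of $P_n$ at the centre of a trap is 180-tame. Lemma \ref{lem.trap}(c) and Theorem \ref{thm.tame} now give the assertion for $P_n$.

Except on an event of exponentially small probability, each of the eight open octants contains a sample point. Then the origin is interior to $P_n$, and $Q_n$ is the polar polyhedron of $P_n$. The vertices of $Q_n$ have degree 3. Its faces correspond to the vertices of $P_n$, with the number of sides equal to the degree, and two faces meet exactly when the corresponding vertices are adjacent. By Lemma \ref{lem.trap}(a), the face corresponding to the centre of a trap is 180-tame. We conclude as before.
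\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rm}]
In a radially monotone spanning forest, the path from the centre of a trap to its root stays in the trap, by Lemma \ref{lem.trap}(b). Every trap therefore contains a root, and Lemma \ref{lem.trap}(c) completes the proof.
\end{proof}

The cut tree of a net need not be radially monotone, so Theorem \ref{thm.rm} does not decide whether every spherical polyhedron has a net. We also make no claim about spherical polyhedra whose faces are all non-obtuse triangles, a case that receives special attention in \cite{OR1}. It would be interesting to know whether $P_n$ has a net with probability tending to 1.

\end{document}
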